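\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equidistribution and short words in $SL(2)$]{Equidistribution in a quaternion lattice and short words in $SL(2)$ over finite fields of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20G40; Secondary 22E40, 11R52, 68W20.}
\keywords{Cayley graph, navigation problem, effective equidistribution, quaternion order}

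\begin{abstract}
For a finite field $F=\F_q(\theta)$ of odd characteristic and degree $n$ over $\F_q$, we give a randomized algorithm which writes any element of $SL(2,F)$ as a word of length $O(n)$ in the standard generators. Its expected running time is polynomial in $n\log q$, with no heuristic assumption. This solves the analogue of Lubotzky's navigation problem in every fixed odd characteristic.

For fixed $q$, we also find words of length $n^{1+o(1)}$ in any generating set of $PSL(2,F)$ or $PGL(2,F)$ which contains an element of order $q+1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a power of an odd prime $p$ and let $\bZ=\F_q[t]$. Given an irreducible $f\in\bZ$ of degree $n$, write $F=\bZ/f\bZ$ and let $\theta\in F$ be the class of $t$. Put
$$u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
By the \emph{standard generators} of $SL(2,F)$ we mean the set
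$$S_\theta=\{w\}\cup\{u(a),\,u(a\theta)\colon a\in\F_q\}.$$
Words may use generators and their inverses. Our algorithms use random choices but always return a correct answer. All implied constants are absolute.

The \emph{navigation problem} asks for an efficient way to write a given group element as a word whose length is logarithmic in the order of the group. Lubotzky \cite{lub94} raised it for $SL(2,\F_p)$ with the elementary generators, and Larsen \cite{lar03} found words of length $O(\log p\log\log p)$ by lifting to $SL(2,\mathbb{Z})$ and running the Euclidean algorithm. If a suitable diagonal matrix is added to the generators, Horner's rule solves the problem over every finite field (Babai, Kantor and Lubotzky \cite{bkl89}). Without such a generator, the problem for fields of small characteristic is known from the hash function of Tillich and Z\'emor \cite{tz94}; see the survey \cite{pq13}. In characteristic two, short relations were found in \cite{gims11} and words of polynomial length in \cite{pq11}. Both works depend on a theorem of Mesirov and Sweet \cite{ms87} which is particular to that characteristic.

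For fixed odd $p$, we know of no earlier polynomial time algorithm for $S_\theta$, even if words of length $n^{O(1)}$ are allowed. Larsen's method does not carry over. Indeed, by Nagao's amalgam decomposition \cite{ser80}, the corresponding set $S_t$ generates a subgroup $\Gamma$ of infinite index in $SL(2,\bZ)$, which does not contain $u(t^2)$. Our main result solves the problem.

\begin{thm}\label{main}
There is an algorithm which, given $q$, $f$ and $g\in SL(2,F)$, writes $g$ as a word of length $O(n)$ in $S_\theta$. Its expected running time is polynomial in $n\log q$.
\end{thm}

Since $S_\theta$ has at most $2q$ elements, the length is optimal up to the constant. For $q=p$ we obtain a statement about the odd characteristic version of the Tillich--Z\'emor generators.

\begin{cor}\label{tz}
Let $F=\F_p(\theta)$ have degree $n$. Any element of $SL(2,F)$ can be written, in expected time polynomial in $p$ and $n$, as a word of length $O(pn)$ in
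$$A_0=\begin{pmatrix}\theta&-1\\1&0\end{pmatrix},\qquad A_1=\begin{pmatrix}\theta+1&-1\\1&0\end{pmatrix}.$$
\end{cor}

For fixed $p$ this length is a constant multiple of $\log|SL(2,F)|$. We make no claim about Lubotzky's original question, in which $n=1$ and $p\to\infty$, nor about words without inverses.

The proof rests on the fact that $\Gamma$ contains a cocompact arithmetic lattice of $SL(2)$ over the \emph{subfield} $\F_q(\!(t^{-2})\!)$ of $\F_q(\!(t^{-1})\!)$. This is analogous to the circles of complex numbers with bounded partial quotients in \cite{bg12} and \cite{hin19}. Inside the lattice we lift diagonal matrices by solving a norm equation, following the method of Tillich and Z\'emor \cite{tz08} and of Petit, Lauter and Quisquater \cite{plq08} for Ramanujan graphs. Their running time estimates are heuristic. We prove ours by using equidistribution with an error rate twice, first to count the solutions and then to show that they give many different norm equations.

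The lattice is built from two finite tori, and this gives a result for more general generators. Dinai \cite{din11} showed that every Cayley graph of $SL(2,F)$ has polylogarithmic diameter, but his proof does not find the words. Let $\omega(n)$ be the number of distinct prime factors of $n$, so that $6^{\omega(n)}=n^{o(1)}$.

\begin{thm}\label{torsion}
Let $n\ge2$ and let $S$ generate $PSL(2,F)$ or $PGL(2,F)$. Suppose that $S$ contains an element of order $q+1$. Then any element of the group can be written as a word of length $O\big((q+6^{\omega(n)})n\big)$ in $S$, in expected time polynomial in $q$, $n$ and $|S|$.
\end{thm}

Section 2 introduces the lattice and its Euclidean algorithm. In Section 3 we prove the equidistribution estimate. We apply it to norm equations in Section 4, and we deduce the results above in Section 5.

\section{Reduction in a quaternion order}
Put $X=t^2$, $\bZ_0=\F_q[X]$ and $\bK=\F_q(\!(X^{-1})\!)$. For $x\in\bZ$, let $\bar x(t)=x(-t)$ and $N(x)=x\bar x\in\bZ_0$. We write $\deg$ for the degree in $t$ and $\deg_X$ for the degree in $X$. Fix a non-square $\nu\in\F_q$, put $D=\nu-X$, and define
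$$[x,y]=\begin{pmatrix}x&D\bar y\\ y&\bar x\end{pmatrix},\qquad \cO=\{[x,y]\colon x,y\in\bZ\}.$$
Then $\det[x,y]=N(x)-DN(y)$ and
\begin{equation}\label{mult}
[x_1,y_1][x_2,y_2]=[x_1x_2+D\bar y_1y_2,\;y_1x_2+\bar x_1y_2].
\end{equation}
The elements $i=[t,0]$ and $j=[0,1]$ satisfy $i^2=X$, $j^2=D$ and $ij=-ji$, and $1,i,j,ij$ is a $\bZ_0$-basis of $\cO$. Thus $\cO$ is an order in a quaternion algebra $B$ over $\F_q(X)$, with reduced norm $\det$.

This is a division algebra. Indeed, a nonzero solution of $N(x)=DN(y)$ would give, after cancelling a power of $t$, a nonzero solution of $x(0)^2=\nu y(0)^2$. On the other hand $B$ splits over $\bK$, because $(ij)^2=X^2(1-\nu/X)$ is a square in $\bK$.

Let $\Delta=\cO^\times$ be the group of elements with determinant in $\F_q^\times$, and let $\Delta^1$ be the subgroup of determinant one. The elements $j_\pm=[\pm t,1]$ satisfy
\begin{equation}\label{conj}
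j_\pm=u(\pm t)\begin{pmatrix}0&\nu\\1&0\end{pmatrix}u(\mp t),\qquad j_\pm^2=\nu .
\end{equation}
Hence $T_\pm=\F_q[j_\pm]^\times$ are subgroups of $\Delta$ isomorphic to $\F_{q^2}^\times$. Unit groups of this kind are known to be amalgams of two such tori (see \cite{pap11}). We need an algorithmic form of this fact.

\begin{lem}\label{euclid}
Every $[x,y]\in\Delta$ is a product of at most $\max(1,\deg x)$ elements of $T_+\cup T_-$, and the factors can be found in polynomial time. Conversely, a product $[x,y]$ of $L$ such elements has $\deg x\le L$.
\end{lem}
\begin{proof}
If $y=0$, then $x\in\F_q^\times$. Otherwise let $e=\deg y$. Since $N(x)-DN(y)$ is constant, we have $\deg x=e+1$, and the leading coefficients of $x$ and $y$ have the same square. So there is a sign $\varepsilon$ for which $v=x-\varepsilon ty$ has degree at most $e$. By \eqref{mult}, the second coordinate of $(a+bj_\varepsilon)[x,y]$ is $ay+bv$. Take $b=1$ and choose $a\in\F_q$ so that this has degree less than $e$. After at most $e+1$ such steps we reach a scalar, which can be absorbed in the last factor.

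For the converse, \eqref{mult} and induction on $L$ give $\deg x\le L$ and $\deg y\le L-1$.
\end{proof}

\begin{ex}
Let $q=3$ and $\nu=-1$. The matrix
$$\delta=[t^2-1,t]=\begin{pmatrix}t^2-1&t^3+t\\ t&t^2-1\end{pmatrix}$$
lies in $\Delta^1$. Here $\varepsilon=+$, $v=-1$ and $a=0$. We get $j_+\delta=[t,-1]=-j_-$, and therefore $\delta=j_+j_-$.
\end{ex}

\begin{cor}\label{word}
Every $[x,y]\in\Delta^1$ can be written in polynomial time as a word of length $O(1+\deg x)$ in $S_t$.
\end{cor}
\begin{proof}
Over any field, a matrix of determinant one with $c\ne0$ satisfies
\begin{equation}\label{gauss}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=u\Big(\frac{a-1}{c}\Big)\,w\,u(-c)\,w^{-1}\,u\Big(\frac{d-1}{c}\Big),
\end{equation}
and the case $c=0$ reduces to this one on multiplying by $w$. Hence the elements of $SL(2,\F_q)$ are words of bounded length.

By \eqref{conj}, each factor in Lemma~\ref{euclid} has the form $u(\pm t)\,s\,d\,u(\mp t)$ with $s\in SL(2,\F_q)$ and $d=\operatorname{diag}(1,c)$, $c\in\F_q^\times$. The matrices $d$ normalize both $SL(2,\F_q)$ and $u(\F_qt)$, so we may move them all to the right. There they cancel, since the total determinant is one.
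\end{proof}

\section{Equidistribution in congruence quotients}
For a nonzero two-sided ideal $\fa$ of $\cO$, let $G(\fa)$ be the image of $\Delta$ in $(\cO/\fa)^\times$ and let $\Delta(\fa)$ be the kernel. Through $B\otimes\bK\simeq\mathrm{Mat}_2(\bK)$, the group $\Delta$ acts on the $(q+1)$-regular Bruhat--Tits tree $\mathcal{T}$ of $PGL(2,\bK)$. We use two standard theorems. Both apply because $B$ is a division algebra which splits over $\bK$.

\begin{thm}[Ramanujan bound; \cite{dri88}, \cite{jl70}, see also \cite{mor94}]\label{ram}
Every eigenvalue of the adjacency operator on the $\Delta(\fa)$-invariant functions on the vertices of $\mathcal{T}$ is either $\pm(q+1)$ or of absolute value at most $2\sqrt q$.
\end{thm}

\begin{thm}[Strong approximation; \cite{pra77}]\label{sa}
The group $\Delta^1$ is dense in $\prod_P\cO_P^1$, where $P$ runs over the primes of $\bZ_0$ and $\cO_P^1$ is the group of elements of determinant one in the completion of $\cO$ at $P$.
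\end{thm}

If $P\nmid XD$, then $\cO/P^e\cO\simeq\mathrm{Mat}_2(\bZ_0/P^e)$, and every element of determinant one in this ring lifts to $\cO_P^1$.

For $k\ge1$, let $\Omega_k$ be the set of products $s_1s_2\cdots s_{2k}$ whose factors are non-scalar and lie alternately in $T_+$ and $T_-$, starting with $T_+$.

\begin{lem}\label{tree}
The groups $T_+$ and $T_-$ are the stabilizers in $\Delta$ of two adjacent vertices $v_+$ and $v_-$, and $\Delta/\F_q^\times$ acts simply transitively on the edges of $\mathcal{T}$. The set $\Omega_k$ contains no scalar and has $(q-1)q^{2k}$ elements. Independent uniform choices of the factors give the uniform distribution on $\Omega_k$.
\end{lem}
\begin{proof}
The field $\bK[j_\pm]$ is the unramified quadratic extension of $\bK$. So $T_\pm/\F_q^\times$ fixes a vertex $v_\pm$ and permutes its neighbours simply transitively. In particular $j_\pm$ fixes only $v_\pm$, and hence $j_+j_-$ has translation length $2\operatorname{dist}(v_+,v_-)$. This element has trace $2\nu-4X$ and determinant $\nu^2$. Its eigenvalues therefore have valuations $1$ and $-1$, and its translation length is $2$. Thus $v_+$ and $v_-$ span an edge $\mathbf e$.

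For an alternating sequence of non-scalar factors, the edges $\mathbf e,s_1\mathbf e,s_1s_2\mathbf e,\dots$ form a path without backtracking. Each such path from $\mathbf e$ comes from exactly one sequence, up to scaling the factors. By Lemma~\ref{euclid}, every non-scalar element of $\Delta$ is such an alternating product. All the assertions follow.
\end{proof}

\begin{prop}[Equidistribution]\label{equi}
For every $\fa$, every $g\in G(\fa)$ and every $k\ge1$,
$$\left|\frac{\#\{\delta\in\Omega_k\colon\delta\equiv g \bmod\fa\}}{|\Omega_k|}-\frac1{|G(\fa)|}\right|\le 2kq^{1-k}.$$
\end{prop}
\begin{proof}
Let $R_\pm$ be the operator on $\ell^2(G(\fa))$ which averages the right translations by $T_\pm\setminus\F_q^\times$, and put $R=R_+R_-$. The proportion in the statement is $(R^k\mathbf 1_g)(1)$. The operator $R$ fixes the constants and vanishes on the orthogonal complement of the $\F_q^\times$-invariant functions. So it suffices to prove $\|R^k\|\le2kq^{1-k}$ on the space $H$ of $\F_q^\times$-invariant functions of mean zero.

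On $H$ we have $R_\pm=((q+1)\Pi_\pm-1)/q$, where $\Pi_\pm$ is the orthogonal projection to the $T_\pm$-invariant functions. As for any two orthogonal projections, $H$ is an orthogonal sum of irreducible invariant subspaces of dimension one or two. On a subspace of dimension one, $\Pi_+$ and $\Pi_-$ are not both the identity, because $T_+$ and $T_-$ generate $\Delta$. There $R$ is a scalar of absolute value at most $1/q$.

On a subspace of dimension two both projections have rank one, and $c=\tr(\Pi_+\Pi_-)\in(0,1)$ is an eigenvalue of $\Pi_+\Pi_-$ on the image of $\Pi_+$. By Lemma~\ref{tree}, the $T_\pm$-invariant functions on $G(\fa)$ are the $\Delta(\fa)$-invariant functions on the vertices of the same type as $v_\pm$. Under this identification $(q+1)\Pi_\mp$ is the adjacency operator. Theorem~\ref{ram} gives $(q+1)^2c\le4q$. Hence on this subspace
$$\det R=q^{-2},\qquad |\tr R|=\frac{|(q+1)^2c-2q|}{q^2}\le\frac2q,$$
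and both eigenvalues $\rho_1,\rho_2$ have absolute value $1/q$. By the Cayley--Hamilton theorem, $R^k=a_kR-q^{-2}a_{k-1}$ with $a_k=\sum_{l=0}^{k-1}\rho_1^l\rho_2^{k-1-l}$. Since $\|R\|\le1$ and $|a_k|\le kq^{1-k}$, the bound follows.
\end{proof}

\section{Counting solvable norm equations}
Throughout this section, $M\in\bZ_0$ is monic and irreducible with $m=\deg_XM\ge2$. In particular $M\nmid XD$. Put
$$Q=q^m,\qquad k=14m,\qquad U=\{\lambda\in\bZ/M\bZ\colon N(\lambda)=1\}.$$
The group $U$ is cyclic of order $Q-1$ or $Q+1$. Since $2kq^{1-k}\cdot q^2Q^9=28mq^{3-5m}<1/30$, Proposition~\ref{equi} shows that
\begin{equation}\label{hit}
\frac{29}{30}\le\frac{\#\{\delta\in\Omega_k\colon\delta\equiv g\bmod\fa\}}{|\Omega_k|/|G(\fa)|}\le\frac{31}{30}
\qquad\text{for }g\in G(\fa),\text{ if }|G(\fa)|\le q^2Q^9 .
\end{equation}

Call a monic prime $P$ of $\bZ_0$ \emph{split} if $P=\pm\pi\bar\pi$ with coprime primes $\pi,\bar\pi$ of $\bZ$. The primes $X$ and $X-\nu$ are not split. We write $|P|=q^{\deg_XP}$ and denote the $P$-adic valuation by $v_P$.

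\begin{lem}\label{norm}
For nonzero $h\in\bZ_0$, the equation $N(z)=h$ has at most
$$2\prod_{P\ \mathrm{split}}(v_P(h)+1)$$
solutions $z\in\bZ$. In expected polynomial time one can find a solution or decide that there is none.
\end{lem}
\begin{proof}
At a non-split prime, $h$ determines the exponent in $z$ of the prime above it. At a split prime it determines the sum of the two exponents. The square of the leading coefficient of $z$ is also determined. This gives the bound. To solve the equation it is enough to factor $h$ in $\bZ$ and to take a square root in $\F_q$, and both can be done in expected polynomial time \cite{cz81}.
\end{proof}

Let $\lambda\in U$ and let $\tilde\lambda\in\bZ$ represent it. Choose $x_0\in\bZ$ with
$$x_0\equiv\tilde\lambda\,(3-N(\tilde\lambda))/2\pmod{M^2},\qquad x_0\equiv1\pmod D.$$
Then $x_0$ represents $\lambda$ and $N(x_0)\equiv1\pmod{DM^2}$. Define
$$\cX=\{x\in\bZ\colon\deg x\le2k,\ x\equiv x_0\bmod DM^2\},\qquad h(x)=\frac{N(x)-1}{DM^2}\in\bZ_0 .$$
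As $\deg(DM^2)=4m+2$, the set $\cX$ is an affine space with $q^{2k-1}Q^{-4}$ elements.

\begin{prop}\label{many}
The proportion of $x\in\cX$ for which $h(x)$ is the norm of a nonzero element of $\bZ$ is $\gg1/m$.
\end{prop}
\begin{proof}
We first count solutions. Consider the two-sided ideal
$$\fa=M^2j\cO=\{[x,y]\colon DM^2\mid x,\ M^2\mid y\},$$
for which $\cO/\fa\simeq\F_{q^2}\times\mathrm{Mat}_2(\bZ_0/M^2)$. The image of $\Delta^1$ has at most $(q+1)Q^6$ elements, so $|G(\fa)|\le(q^2-1)Q^6$. As $z$ runs over $\bZ/M\bZ$, the elements $[x_0,Mz]$ give $Q^2$ distinct classes modulo $\fa$. Each has first component $1$ and second component of determinant one. By Theorem~\ref{sa}, they all lie in $G(\fa)$.

Let $\cS$ be the set of $\delta\in\Omega_k$ which lie in one of these classes. By \eqref{hit},
\begin{equation}\label{first}
|\cS|\ge\frac{29}{30}\cdot\frac{Q^2(q-1)q^{2k}}{(q^2-1)Q^6}\ge\frac{|\cX|}2 .
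\end{equation}
The determinant of $\delta\in\cS$ is a constant congruent to $1$ modulo $M$, so it equals $1$. By Lemmas~\ref{euclid} and~\ref{tree}, we have $\delta=[x,Mz]$ with $x\in\cX$, $z\ne0$ and $N(z)=h(x)$. It remains to show that few elements of $\cS$ share the same $x$.

For $\delta=[x,Mz]\in\cS$, let $r(\delta)$ be the number of elements of $\cS$ with first coordinate $x$, and put
$$W(\delta)=\#\{(P,e)\colon P\text{ split},\ e\ge1,\ |P|^e\le Q,\ P^e\mid N(z)\}.$$
Write $e_P=v_P(N(z))$ and $e'_P=\min(e_P,\lfloor m/\deg_XP\rfloor)$, so that $W(\delta)$ is the sum of $e'_P$ over the split primes. Since $\deg_XN(z)<28m$, we have $e_P\ne e'_P$ for at most $28$ primes, and for those $e_P+1\le29(e'_P+1)$. Lemma~\ref{norm} therefore gives
\begin{equation}\label{fibre}
r(\delta)\ll\prod_{P\ \mathrm{split}}(e'_P+1)\le2^{W(\delta)} .
\end{equation}

We now bound the mean of $W$ on $\cS$. The prime $M$ contributes at most $1$. Let $P=\pm\pi\bar\pi\neq M$ be split and let $|P|^e\le Q$. Reduction of the entries modulo $\pi^e$ identifies $\cO/P^e\cO$ with $\mathrm{Mat}_2(\bZ/\pi^e)$. By Theorem~\ref{sa}, the group $G(P^e\fa)$ contains every pair formed by one of our $Q^2$ classes and an element of $SL(2,\bZ/\pi^e)$. Its order is at most $q^2Q^9$. So by \eqref{hit}, the distribution of $\delta\in\cS$ in $SL(2,\bZ/\pi^e)$ is at most $31/29$ times the uniform distribution.

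The product of the off-diagonal entries of $\delta$ is $DM^2N(z)$. Thus $P^e\mid N(z)$ exactly when this product vanishes modulo $\pi^e$. There are at most $(e+1)|P|^e$ such pairs of off-diagonal entries, and each has $|P|^e(1-|P|^{-1})$ completions to a matrix of determinant one. Since $|SL(2,\bZ/\pi^e)|=|P|^{3e}(1-|P|^{-2})$, the proportion of $\delta\in\cS$ with $P^e\mid N(z)$ is at most $\frac{31}{29}(e+1)|P|^{-e}$.

The terms with $e\ge2$ have bounded sum. A split prime of degree $d$ in $X$ gives two monic primes of degree $d$ in $\bZ$, and there are at most $q^d/d$ of these. Hence the mean of $W$ satisfies
$$\overline W\le\frac{31}{29}\sum_{d=1}^m\frac1d+O(1)\le\log_2m+O(1).$$
By \eqref{fibre}, Jensen's inequality and \eqref{first}, the number of distinct first coordinates in $\cS$ is
$$\sum_{\delta\in\cS}\frac1{r(\delta)}\gg\sum_{\delta\in\cS}2^{-W(\delta)}\ge|\cS|\,2^{-\overline W}\gg\frac{|\cX|}m .\qedhere$$
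\end{proof}

\begin{thm}[Lifting diagonal elements]\label{lift}
Given $\lambda\in U$, one can find $[x,y]\in\Delta^1$ with $[x,y]\equiv[\lambda,0]\pmod M$ and $\deg x\le28m$, in expected time polynomial in $m\log q$.
\end{thm}
\begin{proof}
Draw $x$ uniformly from $\cX$ until $h(x)\neq0$ and Lemma~\ref{norm} finds $z$ with $N(z)=h(x)$. Then return $[x,Mz]$. By Proposition~\ref{many}, the expected number of draws is $O(m)$.
\end{proof}

For Theorem~\ref{torsion} we have to lift arbitrary elements. As in \cite{plq08}, we reduce to diagonal ones.

\begin{cor}\label{liftall}
Given $g\in\cO/M\cO$ of determinant one, one can find a product of $O(m)$ elements of $T_+\cup T_-$ which is congruent to $g$, in expected time polynomial in $q$ and $m$.
\end{cor}
\begin{proof}
Write $\lambda\in U$ as $\alpha+\beta t$, where $\alpha,\beta\in\bZ_0/M$ and $\alpha^2-X\beta^2=1$. By \eqref{mult}, $j_+[\lambda,0]j_+^{-1}=[x_\lambda,y_\lambda]$ with $y_\lambda=2\beta X/\nu$. For $\lambda_1,\lambda_2\in U$ we have
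\begin{equation}\label{euler}
[\lambda_1,0]\,j_+[\lambda,0]j_+^{-1}\,[\lambda_2,0]=[\lambda_1\lambda_2x_\lambda,\;\lambda_1^{-1}\lambda_2y_\lambda].
\end{equation}
Since $N(x_\lambda)=1+DN(y_\lambda)$, both $x_\lambda$ and $y_\lambda$ are invertible for all but at most six $\lambda$. Let $Y$ be the set of products \eqref{euler} with $x_\lambda$ and $y_\lambda$ invertible.

The norm of the second coordinate of such a product determines $\beta^2$, which leaves at most four values of $\lambda$. For each of them, $\lambda_1\lambda_2$ and $\lambda_2^2$ are determined. So there are at most eight triples $(\lambda_1,\lambda,\lambda_2)$, and by taking square roots we can test membership in $Y$ and find a triple. As $Q\ge9$,
$$|Y|\ge(Q-1)^2(Q-7)/8\ge Q^3/50 .$$
By Theorem~\ref{sa}, the group $G(M\cO)$ contains $g$ and $Y$, and its order is at most $qQ^3$. So by \eqref{hit}, a uniform $\delta\in\Omega_k$ satisfies $g\delta^{-1}\in Y$ with probability $\gg1/q$. When this happens, lift the three diagonal factors by Theorem~\ref{lift} and apply Lemma~\ref{euclid}.
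\end{proof}

\section{Short words in standard generators and in generators with torsion}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{gauss}, it suffices to treat $g=u(a)$ with $a\in F$. If $n\le2$, this is a product of at most two generators. Let $n\ge3$ and let $M$ be the minimal polynomial of $\theta^2$ over $\F_q$. Its degree $m$ is $n$ or $n/2$, so $m\ge2$.

The substitution $t\mapsto\theta$ maps $U$ isomorphically onto a subgroup $U'$ of $F^\times$. If $m=n$, then $\bZ/M\bZ\simeq F\times F$ and $U'=F^\times$. If $m=n/2$, then $\bZ/M\bZ=F$ and $U'=\{\lambda\colon\lambda^{Q+1}=1\}$. For $\lambda\in U'$, Theorem~\ref{lift} and Corollary~\ref{word} produce a word of length $O(n)$ in $S_\theta$ equal to $\operatorname{diag}(\lambda,\lambda^{-1})$. Conjugating $u(\pm1)$ by it, we obtain $u(\pm\lambda^2)$. So we only need to write $a$ as a signed sum of boundedly many elements of $\Lambda=\{\lambda^2\colon\lambda\in U'\}$.

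If $m=n$, use $a=\big(\frac{a+1}2\big)^2-\big(\frac{a-1}2\big)^2$ and omit any zero term.

Suppose that $m=n/2$, so that $|F|=Q^2$ and $|\Lambda|=(Q+1)/2$. Let $\Sigma$ be the set of nonzero sums of two elements of $\Lambda$. If $c=\mu_1+\mu_2$ is such a sum, then $c^Q=c/(\mu_1\mu_2)$, so $\mu_1$ and $\mu_2$ are the roots of $Z^2-cZ+c^{1-Q}$. We can therefore test membership in $\Sigma$ and recover the two terms in expected polynomial time. It also follows that
$$|\Sigma|\ge|\Lambda|(|\Lambda|-1)/2=(Q^2-1)/8 .$$
In particular the density $\sigma=|\Sigma|/Q^2$ is at least $1/9$.

For an additive character $\psi$ of $F$, put $\widehat\Sigma(\psi)=Q^{-2}\sum_{c\in\Sigma}\psi(c)$. Parseval's identity gives $\sum_\psi|\widehat\Sigma(\psi)|^2=\sigma$. The group $\Lambda$ preserves $\Sigma$ and acts freely on the nontrivial characters, so $|\widehat\Sigma(\psi)|^2\le2\sigma/Q$ for $\psi\ne1$. For independent uniform $c_1,c_2\in F$, the probability that $c_1$, $c_2$ and $a-c_1-c_2$ all lie in $\Sigma$ is thus
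$$\sum_\psi\widehat\Sigma(\psi)^3\psi(-a)\ge\sigma^3-\sigma\sqrt{2\sigma/Q}.$$
This is at least $\sigma^3/2$ when $Q\ge6000$. In that case an expected bounded number of trials writes $a$ as a sum of six elements of $\Lambda$.

Finally, let $Q<6000$. The additive span of $\Lambda$ is a subfield of $F$. Since $Q\ge9$, it has at least $(Q^2-1)/8>Q$ elements, so it equals $F$. As $F$ has bounded size, an exhaustive search finds the required sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tz}]
We have $u(1)=A_1A_0^{-1}$, $w=u(-1)A_1^{-1}A_0\,u(-1)$ and $u(\theta)=A_0w^{-1}$. Every element of $S_\theta$ is therefore a word of length $O(p)$ in $A_0$ and $A_1$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
We may assume $|F|>100$, since otherwise the group has bounded order. After multiplying the target by a generator if necessary, we may also assume that it lies in $PSL(2,F)$.

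Let $s\in S$ have order $q+1$. Its ratio of eigenvalues is a primitive $(q+1)$-th root of unity. So $s$ has the same nonzero value of $\tr^2/\det$ as some generator $\alpha+\beta j_+$ of $T_+/\F_q^\times$. Represent $s$ by a matrix of trace $2\alpha$ and write this matrix as $\alpha+\beta J$. Then $\tr J=0$, $J^2=\nu$, and $\F_q[J]^\times$ maps onto $\langle s\rangle$. For $h\in PGL(2,F)$, put
$$\xi(h)=\tfrac14\big(2\nu-\tr(JhJh^{-1})\big).$$

We first find a short word $h$ with $\F_q(\xi(h))=F$. This condition says that
$$\Phi(h)=\prod_{\ell\mid n,\ \ell\text{ prime}}\big(\xi(h)^{q^{n/\ell}}-\xi(h)\big)\ne0 .$$
On the variety $SL(2)$, the function $\xi$ is a non-constant polynomial of degree two. Each of its fibres is a surface of degree at most four, and so has at most $4|F|^2$ points over $F$. At most $2|F|^{1/2}$ elements fail to generate $F$ over $\F_q$. Since $8|F|^{5/2}<|SL(2,F)|$, the function $\Phi$ does not vanish identically on $\langle S\rangle$.

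Each factor of $\Phi$ is a matrix coefficient of the sum of the adjoint representation and one of its Frobenius twists. Hence $\Phi(h)=v^*(\rho(h)v)$ for a representation $\rho$ of dimension $6^{\omega(n)}\le n^3$ over $F$, a vector $v$ and a linear form $v^*$. The span of the vectors $\rho(h)v$, over words $h$ of length at most $l$, grows strictly with $l$ until it is invariant. Linear algebra therefore finds, in polynomial time, words of length less than $6^{\omega(n)}$ whose vectors form a basis of the span of the whole orbit. One of these words $h$ has $\Phi(h)\ne0$.

Let $\xi=\xi(h)$, let $M$ be its minimal polynomial over $\F_q$, and put $J'=hJh^{-1}$. The matrices $(J-J')/2$ and $(J+J')/2$ anticommute, and their squares are $\xi$ and $\nu-\xi$. Sending $i$ and $j$ to these matrices, and $X$ to $\xi$, defines a homomorphism $\cO/M\cO\to\mathrm{Mat}_2(F)$. Both sides are central simple algebras of dimension four over $F$, so this is an isomorphism, and it preserves determinants. It takes $j_+$ to $J$ and $j_-$ to $J'$.

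Thus every element of $T_+\cup T_-$ maps to an element of $\langle s\rangle\cup h\langle s\rangle h^{-1}$, which is a word of length $O(q+6^{\omega(n)})$ in $S$. Corollary~\ref{liftall}, with $m=n$, finishes the proof.
\end{proof}

\end{document}
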